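\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{{\rm e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\kL}{\mathcal{L}}
\newcommand{\comp}{\mathscr{C}}
\newcommand{\BP}{\mathsf{BP}}
\newcommand{\Is}{{\rm Ising}}
\newcommand{\convp}{\stackrel{\mathbb P}{\longrightarrow}}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[A term-by-term proof of the rank-2 approximation]
{A term-by-term proof of the rank-2 approximation for random cluster models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Can and van der Hofstad proved that, for $q\geq2$ and a non-negative external
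field, the random cluster partition function of any finite graph is approximated
by that of a two-spin model, with an error controlled by the number of disjoint
cycles. We give a proof of a few lines. Written as a sum over edge sets, the
two-spin model gives every tree component exactly its random cluster weight.
Both bounds can then be read off term by term, so that they hold for every
configuration separately.

We also give short proofs of the consequences for regular graphs: the Bethe
formula for the pressure per particle, the equality of the quenched and annealed
pressures, and the line of first-order phase transitions. None of these needs
the computation of an annealed partition function.
\end{abstract}

\maketitle

\section{Random cluster models and their rank-2 approximation}
This section gives the background, fixes the notation, and lists the results
that we prove.

\subsection{Introduction and motivation}
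The random cluster model of Fortuin and Kasteleyn \cite{ForKas72} is a dependent
percolation model that contains the Ising model ($q=2$) and the Potts models
($q=3,4,\ldots$); see \cite{Grim06} for an introduction. On locally tree-like
graphs, the pressure per particle of the Ising model was identified by Dembo and
Montanari \cite{DemMon10}. The case $q>2$ is harder, because the phase
transition is of first order. Dembo, Montanari, Sly and Sun
\cite{DemMonSlySun14} settled it for Potts models on regular graphs of even
degree.
\smallskip

Bencs, Borb\'enyi and Csikv\'ari \cite{BenBorCsi23} discovered that, on graphs
with few short cycles, the zero-field model with any real $q\geq2$ can be
replaced by a two-spin model, its {\em rank-2 approximation}. Can and van der
Hofstad \cite{CanHof25} extended this to non-negative external fields, and
deduced the Bethe formula for all degrees. That formula is the input for the
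description of local limits by Basak, Dembo and Sly \cite{BasDemSly23}. Du and
Zhou \cite{DuZho25} adapted the approximation to study the critical line.
\smallskip

In \cite{BenBorCsi23,CanHof25}, the approximation is proved by transforming the
random cluster sum into a sum over vertex sets, with separate arguments for the
two bounds. We go in the opposite direction, and expand the two-spin model over
edge sets. This can be done exactly, and both bounds follow at once. The
theorems below are those of \cite{CanHof25}; the contribution of this paper lies
in the proofs.

\subsection{Model}
Let $G=(V,E)$ be a finite graph with $n$ vertices. Loops and parallel edges are
allowed, and count as cycles of length one and two. Throughout,
\[
q\geq2,\qquad w\geq0,\qquad B\geq0,\qquad\text{and}\qquad r=q-1\geq1 .
\]

\paragraph{\bf The random cluster model with external field.}
For $A\subseteq E$, let $\comp(A)$ be the set of connected components of
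$(V,A)$. A component $C$ has $|C|$ vertices and $\|C\|$ edges. The model is
defined by the weights and partition function
\begin{equation}\label{W}
W(A)=w^{|A|}\prod_{C\in\comp(A)}\big(1+r\e^{-B|C|}\big),
\qquad
Z_G(q,w,B)=\sum_{A\subseteq E}W(A).
\end{equation}
For integer $q$, $\e^{Bn}Z_G(q,w,B)$ is the partition function of the Potts
model with inverse temperature $\log(1+w)$ and field $B$ on one colour; see
\cite{BisBorChaKot00}.
\smallskip

\paragraph{\bf The rank-2 approximation.}
For $S\subseteq V$, write $S^c=V\setminus S$, and let $E(S)$ be the set of edges
with both ends in $S$. Define
\begin{equation}\label{Z2}
Z^{(2)}_G(q,w,B)=\sum_{S\subseteq V}(1+w)^{|E(S)|}(1+w/r)^{|E(S^c)|}
(r\e^{-B})^{|S^c|}.
\end{equation}

\paragraph{\bf Locally tree-like graphs.}
For $\ell\geq1$, the $\ell$-ball of a vertex is the subgraph induced by the
vertices within distance $\ell$ of it. Let $N_\ell(G)$ count the vertices whose
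$\ell$-ball is not a tree. A sequence of possibly random graphs $G_n$ on $n$
vertices is {\em locally tree-like} if $N_\ell(G_n)/n\convp0$ for every $\ell$.
\smallskip

\paragraph{\bf Organisation.}
The main theorem is stated in Section \ref{sec-general}, its consequences for
regular graphs in Section \ref{sec-regular}, and Section \ref{sec-discussion}
compares the proofs with earlier ones. Section \ref{sec-proof} contains the
entire proof of the main theorem. Section \ref{sec-proof-regular} is only needed
for regular graphs.

\subsection{Main results for general graphs}\label{sec-general}
The main theorem is \cite[Theorem 1.4]{CanHof25}:

\begin{theorem}[Rank-2 approximation with external field]\label{thm-main}
For every finite graph $G$, and all $q\geq2$ and $w,B\geq0$,
\[
Z^{(2)}_G(q,w,B)\leq Z_G(q,w,B)\leq q^{\kL(G)}Z^{(2)}_G(q,w,B),
\]
where $\kL(G)$ is the maximum, over $A\subseteq E$, of the number of components
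of $(V,A)$ that contain a cycle.
\end{theorem}

\paragraph{\bf Relation to Ising models.}
Define
\[
\e^{4\beta^*}=(1+w)(1+w/r),\qquad
\e^{4k}=\frac{1+w}{1+w/r},\qquad
\e^{2h}=\frac{\e^B}{r},
\]
and, with $d_v$ the degree of $v$, let
\[
Z_G^{\rm eIsing}=\sum_{\sigma\in\{-1,1\}^V}
\exp\Big(\beta^*\sum_{uv\in E}\sigma_u\sigma_v+\sum_{v\in V}(kd_v+h)\sigma_v\Big).
\]
The reduction to this {\em extended Ising model} in
\cite[Corollaries 1.5, 1.7 and 1.8]{CanHof25} takes the following form:

\begin{corollary}[Reduction to the extended Ising model]\label{cor-Ising}
We have $Z^{(2)}_G(q,w,B)=\e^{\beta^*|E|-hn}Z_G^{\rm eIsing}$ and, for every
$\ell\geq1$,
\[
0\leq\log Z_G(q,w,B)-\log Z^{(2)}_G(q,w,B)\leq\big(n/\ell+N_\ell(G)\big)\log q.
\]
In particular, the difference is $o_{\mathbb P}(n)$ on locally tree-like graphs.
\end{corollary}

\subsection{Results for regular graphs}\label{sec-regular}
On a $d$-regular graph, every vertex of the extended Ising model has the same
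field $B^*=kd+h$. For $t\in[0,1]$, define the Bethe functional and the belief
propagation map by
\begin{align*}
\Phi(t)&=\log\Big[(1+wt)^d+r\e^{-B}\Big(1+\frac{w(1-t)}{r}\Big)^d\Big]
-\frac d2\log\Big[1+wt^2+\frac{w(1-t)^2}{r}\Big],\\
\BP(t)&=\frac{(1+wt)^{d-1}}{(1+wt)^{d-1}+r\e^{-B}(1+w(1-t)/r)^{d-1}}.
\end{align*}
Since $\BP$ is non-decreasing, its iterates converge. Let $t_{\rm f}$ and
$t_{\rm w}$ be their limits when started from $1/q$ and $1$, respectively. We
write $\varphi^\Is(\beta,b)$ for the Ising pressure per particle at inverse
temperature $\beta$ and field $b$, which is given explicitly in
\eqref{phi-Ising} below. The next result contains
\cite[Theorem 1.11 and Corollary 1.15]{CanHof25}:

\begin{theorem}[Pressure per particle and Bethe formula]\label{thm-pressure}
Let $G_n$ be $d$-regular and locally tree-like, with $d\geq1$. Then
\[
\frac1n\log Z_{G_n}(q,w,B)\convp
\varphi(w,B):=\frac{\beta^*d}{2}-h+\varphi^\Is(\beta^*,B^*).
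\]
Moreover,
$\varphi(w,B)=\max_{t\in[0,1]}\Phi(t)=\max\{\Phi(t_{\rm f}),\Phi(t_{\rm w})\}$.
\end{theorem}

For integer $q$, $B+\Phi(t)$ and $\BP$ are the Potts Bethe functional and
recursion, evaluated at the colour distribution
$(t,\frac{1-t}{r},\ldots,\frac{1-t}{r})$. The last formula is therefore
\cite[Assumption 1.4]{BasDemSly23} (Proposition 1.4 in later versions) for
$d$-regular graphs. We continue with \cite[Theorems 1.14 and 1.12]{CanHof25};
see Section \ref{sec-discussion} for two comments on the parameter ranges.

\begin{theorem}[Quenched equals annealed]\label{thm-annealed}
Let $d\geq3$, and let $G_n$ be the $d$-regular configuration model or a uniform
simple $d$-regular graph. Then, as $n\to\infty$ with $nd$ even,
\[
\lim\frac1n\E[\log Z_{G_n}(q,w,B)]
=\lim\frac1n\log\E[Z_{G_n}(q,w,B)]=\varphi(w,B).
\]
\end{theorem}

\begin{theorem}[First-order phase transition]\label{thm-transition}
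Let $q>2$ and $d\geq3$. For $0\leq B\leq\log r$, put
\[
w_c(B)=\frac{z-1}{1-z/r},\qquad\text{where }z=(r\e^{-B})^{2/d}.
\]
There is a unique $B_+\in(0,\log r)$ with
$(1+w_c(B_+))(1+w_c(B_+)/r)=(\frac{d}{d-2})^2$. For $0\leq B<B_+$, the
derivative $\partial_w\varphi$ jumps upwards at $w=w_c(B)$. Outside the curve
$\{(w_c(B),B)\colon0\leq B\leq B_+\}$, $\varphi$ is analytic in $w$.
\end{theorem}

\subsection{Discussion and open problems}\label{sec-discussion}
We close the section by describing what is new and what is borrowed.
\smallskip

\paragraph{\bf Relation to the earlier proof of Theorem \ref{thm-main}.}
In \cite[Section 2]{BenBorCsi23} and \cite[Section 2]{CanHof25}, the lower bound
combines a rank-1 bound with a recursion from $q$ to $q-1$. The recursion is
derived for Potts models and extended to real $q$ as a polynomial identity. The
upper bound discards the cyclic components, expands over unions of tree
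components, resums, and estimates a sum over forests. Lemma \ref{lem-cluster}
replaces all of these steps. Its proof is the classical expansion of Fortuin and
Kasteleyn \cite{ForKas72} and Edwards and Sokal \cite{EdwSok88}, with a bond
weight that depends on the spin. Its closest precursor is the expansion over
tree components just mentioned. The point is that keeping the cyclic components,
with the correct weight, gives an identity.
\smallskip

\paragraph{\bf Relation to the earlier proofs for regular graphs.}
The change of variables from two-spin to Ising models is that of
\cite{SlySun14,CanHof25}. Lemma \ref{lem-Ising} is the argument of Dembo and
Montanari \cite{DemMon10} in the regular case, included to keep the paper
self-contained. The idea that having many short cycles is superexponentially
unlikely comes from \cite[Section 3.1]{CanHof25}. There it is combined with
known results on annealed Ising and Potts models, which are also used to obtain
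the Bethe formula. We avoid these by using a bound that holds for every regular
graph. The only results quoted in our proofs are Griffiths' inequality and the
fact that the configuration model is simple with probability bounded away from
zero.
\smallskip

\paragraph{\bf Parameter ranges.}
The statement of \cite[Theorem 1.14]{CanHof25} has $B\in\R$, but its proof
requires $B\geq0$, as does ours. The restriction is necessary. Indeed,
$\e^{Bn}Z_G\geq(1+w)^{nd/2}$ for all real $B$, whereas
$B+\varphi(w,B)\to\log r+\frac d2\log(1+w/r)$ as $B\to-\infty$. For $q>2$,
$d\geq3$ and large $w$, this limit is less than $\frac d2\log(1+w)$. Further,
the endpoint $(w_c(B_+),B_+)$ has to be removed from the analyticity statement
in \cite[Theorem 1.12]{CanHof25}; see Remark \ref{rem-endpoint}.
\smallskip

\paragraph{\bf General degrees.}
We do not revisit the results of \cite{CanHof25} that concern the two-spin model
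itself on irregular graphs. In particular, we do not address
\cite[Conjecture 1.18]{CanHof25}, which asserts that the pressure per particle
exists when the fields $kd_v+h$ take both signs.

\section{Rank-2 approximation: Proof of Theorem \ref{thm-main}}\label{sec-proof}
We first put \eqref{Z2} in the same form as \eqref{W}:

\begin{lemma}[Cluster form of the rank-2 approximation]\label{lem-cluster}
We have $Z^{(2)}_G(q,w,B)=\sum_{A\subseteq E}W^{(2)}(A)$, where
\begin{equation}\label{W2}
W^{(2)}(A)=w^{|A|}\prod_{C\in\comp(A)}\big(1+r^{|C|-\|C\|}\e^{-B|C|}\big).
\end{equation}
\end{lemma}

\begin{proof}
By the binomial theorem,
\[
Z^{(2)}_G(q,w,B)=\sum_{S\subseteq V}\ \sum_{A\subseteq E(S)\cup E(S^c)}
w^{|A|}\,r^{-|A\cap E(S^c)|}\,(r\e^{-B})^{|S^c|}.
\]
Fix $A$ and sum over $S$. The constraint says that each $C\in\comp(A)$ lies
either in $S$ or in $S^c$, and this choice is free for each $C$. The first
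option contributes a factor $1$, and the second a factor
$r^{-\|C\|}(r\e^{-B})^{|C|}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
If $C$ is a tree, then $|C|-\|C\|=1$, so $C$ has the same factor in \eqref{W}
and \eqref{W2}. Otherwise $|C|-\|C\|\leq0$ and, since $r\geq1$ and $B\geq0$,
\[
1\leq1+r^{|C|-\|C\|}\e^{-B|C|}\leq1+r\e^{-B|C|}\leq q.
\]
At most $\kL(G)$ components are of the second kind, so
\begin{equation}\label{termwise}
W^{(2)}(A)\leq W(A)\leq q^{\kL(G)}W^{(2)}(A)\qquad\text{for every }A\subseteq E.
\end{equation}
Summing over $A$ proves the theorem.
\end{proof}

\begin{remark}[Comparison of the measures]
Draw $S$ with probability proportional to its term in \eqref{Z2}. Independently
keep each edge of $E(S)$ with probability $w/(1+w)$, and each edge of $E(S^c)$
with probability $w/(r+w)$. By the proof of Lemma \ref{lem-cluster}, the set of
kept edges has law $W^{(2)}/Z_G^{(2)}$. Thus \eqref{termwise} gives more than
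Theorem \ref{thm-main}: every event has the same probability under this law and
under the random cluster measure, up to a factor $q^{\pm\kL(G)}$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor-Ising}]
Put $\sigma_v=1$ on $S$ and $\sigma_v=-1$ on $S^c$. In \eqref{Z2}, a vertex $v$
has weight $\e^{h\sigma_v-h}$, and an edge $uv$ has weight
$\psi(\sigma_u,\sigma_v)$, where
\begin{equation}\label{psi}
\psi(\sigma,\sigma')=\e^{\beta^*+\beta^*\sigma\sigma'+k(\sigma+\sigma')}.
\end{equation}
Indeed, $\psi(1,1)=1+w$, $\psi(1,-1)=1$ and $\psi(-1,-1)=1+w/r$. Multiplying the
weights gives the first claim. For the second, at most $n/\ell$ components of
$(V,A)$ have more than $\ell$ vertices. Any other component lies in the
$\ell$-ball of each of its vertices, so if it contains a cycle, then its
vertices are counted by $N_\ell(G)$. Hence $\kL(G)\leq n/\ell+N_\ell(G)$.
\end{proof}

\section{Random cluster models on regular graphs}\label{sec-proof-regular}
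Section \ref{sec-Ising} treats the Ising model. Theorems \ref{thm-pressure},
\ref{thm-annealed} and \ref{thm-transition} are then proved in Sections
\ref{sec-pressure}, \ref{sec-annealed} and \ref{sec-transition}, respectively.

\subsection{The Ising model on regular graphs}\label{sec-Ising}
Fix $\beta\geq0$ and $b\in\R$, and write $\theta=\tanh\beta$. For $x\in[-1,1]$,
let
\[
T(x)=\tanh\big(b+(d-1)\artanh(\theta x)\big),\qquad
M(x)=\tanh\big(b+d\artanh(\theta x)\big),
\]
\[
\Psi(\beta,b,x)=\frac d2\log\frac{\cosh\beta}{1+\theta x^2}
+\log\big[\e^{b}(1+\theta x)^d+\e^{-b}(1-\theta x)^d\big],
\]
and define
\begin{equation}\label{phi-Ising}
\varphi^\Is(\beta,b)=\max_{x\in[-1,1]}\Psi(\beta,b,x).
\end{equation}
Note that $\Psi$ is invariant under $(b,x)\mapsto(-b,-x)$, and that
\begin{equation}\label{derivatives}
\partial_b\Psi=M(x),\qquad
\partial_x\Psi=\frac{d\theta\,(T(x)-x)}{(1+\theta xT(x))(1+\theta x^2)}.
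\end{equation}

\begin{lemma}[The maximising fixed point]\label{lem-fixed}
Let $b\geq0$, and let $x_b$ be the largest fixed point of $T$ in $[0,1]$.
\begin{itemize}
\item[(a)] $x_b>0$ if and only if $b>0$ or $(d-1)\theta>1$, and $T$ has no other
positive fixed point. Also, $T'(x_b)<1$ unless $b=0$ and $(d-1)\theta=1$.
\item[(b)] The iterates $T^j(x)$ converge to $x_b$ for all $x\in(0,1]$, and also
for $x=0$ when $b>0$.
\item[(c)] The maximum in \eqref{phi-Ising} is attained at $x_b$.
\end{itemize}
\end{lemma}

\begin{proof}
In the coordinate $y=\artanh x$, the map $T$ becomes the bounded function
\begin{equation}\label{g}
g(y)=b+(d-1)\artanh(\theta\tanh y),\qquad
g'(y)=\frac{(d-1)\theta}{1+(1-\theta^2)\sinh^2y}.
\end{equation}
On $[0,\infty)$, the function $g(y)-y$ starts at $b$ with slope $(d-1)\theta-1$,
tends to $-\infty$, and is strictly concave unless $g$ is constant. This proves
(a), and shows that $T(x)>x$ on $(0,x_b)$ and $T(x)<x$ on $(x_b,1]$. Since $T$
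is non-decreasing, (b) follows. By \eqref{derivatives}, $x_b$ maximises $\Psi$
on $[0,1]$. As $\Psi(\beta,b,-x)\leq\Psi(\beta,b,x)$ for $b,x\geq0$, we get (c).
\end{proof}

Let $Z_G^\Is(\beta,b)=\sum_\sigma\exp(\beta\sum_{uv\in E}\sigma_u\sigma_v
+b\sum_{v\in V}\sigma_v)$. We use Griffiths' inequality \cite{Grif67,KelShe68}
in the following form: in a finite Ising model with non-negative couplings and
fields, the mean $\langle\sigma_v\rangle$ is non-decreasing in each coupling and
in each field.

\begin{lemma}[Ising pressure of a finite regular graph]\label{lem-Ising}
There are constants $\varepsilon_\ell=\varepsilon_\ell(\beta,d)\to0$ such that,
for every $d$-regular graph $G$, all $b\in\R$ and all $\ell\geq1$,
\[
\big|\log Z_G^\Is(\beta,b)-n\varphi^\Is(\beta,b)\big|
\leq\varepsilon_\ell n+N_\ell(G).
\]
\end{lemma}

\begin{proof}
By symmetry and continuity, we may take $b>0$. By Lemma \ref{lem-fixed}, the
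implicit function theorem and \eqref{derivatives},
$\partial_b\varphi^\Is=M(x_b)$. Also,
$\partial_b\log Z^\Is_G=\sum_v\langle\sigma_v\rangle$. As $b\to\infty$, we have
$x_b\to1$, and both $\frac1n\log Z_G^\Is$ and $\varphi^\Is$ equal
$b+\beta d/2+o(1)$. Therefore
\begin{equation}\label{integral}
\big|\log Z_G^\Is-n\varphi^\Is\big|
\leq\sum_{v\in V}\int_0^\infty\big|\langle\sigma_v\rangle-M(x_b)\big|\,db.
\end{equation}
Both $M(x_b)$ and, by Griffiths' inequality, $\langle\sigma_v\rangle$ lie in
$[\tanh b,1]$. Each integral is thus at most
$\int_0^\infty(1-\tanh b)\,db=\log2<1$.

Now suppose that the $\ell$-ball of $v$ is a tree. Removing all edges outside
the ball and the fields at distance $\ell$ can only decrease
$\langle\sigma_v\rangle$. Sending those fields to $+\infty$ instead can only
increase it. Summing out the spins from the leaves to the root in the two
resulting models gives
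\[
M(T^{\ell-1}(0))\leq\langle\sigma_v\rangle\leq M(T^{\ell-1}(1)).
\]
By monotonicity, $M(x_b)$ satisfies the same bounds. The integral for $v$ in
\eqref{integral} is therefore at most
\[
\varepsilon_\ell:=\int_0^\infty\big[M(T^{\ell-1}(1))-M(T^{\ell-1}(0))\big]\,db.
\]
The integrand is at most $1-\tanh b$, and tends to $0$ by Lemma
\ref{lem-fixed}(b). Hence $\varepsilon_\ell\to0$ by dominated convergence.
\end{proof}

\subsection{Pressure per particle: Proof of Theorem \ref{thm-pressure}}
\label{sec-pressure}
From now on, take $(\beta,b)=(\beta^*,B^*)$. By Corollary \ref{cor-Ising} and
Lemma \ref{lem-Ising}, every $d$-regular graph $G$ satisfies
\begin{equation}\label{uniform}
\big|\log Z_G(q,w,B)-n\varphi(w,B)\big|\leq\delta_\ell n+KN_\ell(G),
\end{equation}
where $K=1+\log q$ and $\delta_\ell=\varepsilon_\ell+(\log q)/\ell\to0$. This
proves the convergence.

For the Bethe formula, parametrise $t\in[0,1]$ by $x\in[-1,1]$ through
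\[
(t,1-t)=\tfrac c2\big(\e^{-k}(1+x),\,\e^{k}(1-x)\big),
\]
where $c=c(x)>0$ is the normalisation. With $\gamma=\e^{\beta^*}\cosh\beta^*$,
\eqref{psi} reads
$\psi(\sigma,\sigma')=\gamma\e^{k(\sigma+\sigma')}(1+\theta\sigma\sigma')$.
Applying the matrix $\psi$, and then its quadratic form, to the vector $(t,1-t)$
gives
\begin{gather*}
1+wt=c\gamma\e^{k}(1+\theta x),\qquad
1+w(1-t)/r=c\gamma\e^{-k}(1-\theta x),\\
1+wt^2+w(1-t)^2/r=c^2\gamma(1+\theta x^2).
\end{gather*}
Since $r\e^{-B}=\e^{-2h}$, it follows that
$\Phi(t)=\beta^*d/2-h+\Psi(\beta^*,B^*,x)$, and that $\BP$ becomes $T$. In
particular, $\varphi=\max\Phi$.

The point $t=1$ corresponds to $x=1$. Since $\e^{4k}\leq r$, the point $t=1/q$
corresponds to a value $\bar x$ with
\begin{equation}\label{xbar}
\frac{1+\bar x}{1-\bar x}=\frac{\e^{2k}}{r}\leq r^{-1/2},
\qquad\text{so that }\bar x\leq0,\text{ and }\bar x<0\text{ if }q>2.
\end{equation}
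If $B^*\geq0$, then $t_{\rm w}$ is a maximiser of $\Phi$ by Lemma
\ref{lem-fixed}(b),(c). If $B^*<0$, then the same lemma, after the reflection
$(b,x)\mapsto(-b,-x)$, shows that $t_{\rm f}$ is a maximiser.\qed

\subsection{Quenched equals annealed: Proof of Theorem \ref{thm-annealed}}
\label{sec-annealed}
By \eqref{uniform} and Jensen's inequality, both $\E[\log Z_{G_n}]$ and
$\log\E[Z_{G_n}]$ are within $\delta_\ell n+\log\E[\e^{KN_\ell(G_n)}]$ of
$n\varphi$. It therefore suffices to show that, for fixed $\ell$,
\begin{equation}\label{moment}
\log\E\big[\e^{KN_\ell(G_n)}\big]=O(\log n).
\end{equation}
The uniform simple graph is the configuration model conditioned on being simple,
an event whose probability stays bounded away from zero as $n\to\infty$
\cite{Boll80}. So we only need to treat the configuration model.

Create its $m=nd/2$ edges one at a time, by pairing the first free half-edge
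with a uniformly chosen other free half-edge. Call an edge {\em closing} if its
ends were within distance $2\ell$ of each other just before it was created. Let
$X$ be the number of closing edges, and put $D=d^{2\ell+2}$. At most $D$
half-edges are attached to vertices within distance $2\ell$ of a given vertex.
When $2i$ half-edges are free, the next edge is thus closing with conditional
probability at most $D/(2i-1)$. Hence, for $\lambda\geq0$,
\[
\E[\e^{\lambda X}]\leq\prod_{i=1}^m\Big(1+\frac{\e^\lambda D}{2i-1}\Big)
\leq\exp\big(\e^\lambda D(1+\log m)\big).
\]
An $\ell$-ball that is not a tree contains a cycle of length at most $2\ell+1$,
and the edge of this cycle that was created last is closing. Each edge lies in
the $\ell$-balls of at most $D$ vertices, so $N_\ell(G_n)\leq DX$. Taking
$\lambda=KD$ proves \eqref{moment}.\qed

\subsection{The phase transition: Proof of Theorem \ref{thm-transition}}
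\label{sec-transition}
For $q>2$, we have $\partial_wB^*=\frac d4(\frac1{1+w}-\frac1{r+w})>0$, and
$B^*=0$ precisely when $B\leq\log r$ and $w=w_c(B)$. The function $w_c$ is
continuous and strictly decreasing, with $w_c(\log r)=0$. Further,
$\theta=\tanh\beta^*$ is strictly increasing in $w$ and vanishes at $w=0$, and
the equation for $B_+$ says that $(d-1)\theta=1$.

When $B=0$, the point $t=1/q$ is fixed by $\BP$. At $(w_c(0),0)$, the map $T$ is
odd, so by \eqref{xbar} it has the positive fixed point $-\bar x$. Lemma
\ref{lem-fixed}(a) then forces $(d-1)\theta>1$. Consequently $B_+$ exists and is
unique, and along the curve $B^*=0$ we have $(d-1)\theta>1$ for $B<B_+$ and
$(d-1)\theta<1$ for $B>B_+$.

It remains to examine $\varphi^\Is$ near a point $(\beta,b)$ with $b\geq0$,
other than the point with $b=0$ and $(d-1)\theta=1$. By Lemma \ref{lem-fixed}(a)
and the implicit function theorem, $x_b$ extends to an analytic family of fixed
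points $\xi(\beta',b')$ in a neighbourhood. Put
$F(\beta',b')=\Psi(\beta',b',\xi(\beta',b'))$, which is analytic.
\begin{itemize}
\item If $b=0$ and $(d-1)\theta<1$, then nearby $g'<1$ on $\R$. The fixed point
is thus unique, and $\varphi^\Is=F$.
\item Otherwise $\xi>0$ nearby, so that
$\varphi^\Is(\beta',b')=F(\beta',|b'|)$ by Lemma \ref{lem-fixed}(a),(c) and
symmetry. Moreover, $\partial_bF(\beta,b)=M(x_b)>0$ by \eqref{derivatives}.
\end{itemize}
As $\varphi^\Is$ is even in $b$, it is analytic outside the half-line
$\{b=0,\ (d-1)\theta\geq1\}$, which gives the analyticity of $\varphi$. At
$w=w_c(B)$ with $B<B_+$, the derivative $\partial_w\varphi$ jumps by
$2M(x_0)\,\partial_wB^*>0$.\qed

\begin{remark}[The endpoint of the critical curve]\label{rem-endpoint}
Let $B=B_+$ and $w=w_c(B_+)+\eta$ with $\eta\downarrow0$. Then $B^*\asymp\eta$
and $(d-1)\theta-1=O(\eta)$. Expanding $y=g(y)$ to third order gives
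$x_{B^*}\asymp\eta^{1/3}$. Hence $\partial_b\Psi=M(x_{B^*})\asymp\eta^{1/3}$,
while $\partial_\beta\Psi$ changes by only $O(\eta+x_{B^*}^2)$, by the symmetry
of $\Psi$. So $\partial_w\varphi$ is not Lipschitz at the endpoint, and
$\varphi$ is not analytic there.
\end{remark}

\end{document}
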